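\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ut}{\underline{t}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Pic}{\operatorname{Pic}}

\title{\bf Real and Regular Algebro-Geometric Solutions to the Modified Kadomtsev--Petviashvili Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which algebro-geometric solutions of the modified Kadomtsev--Petviashvili (mKP) hierarchy, on an arbitrary compact Riemann surface, are real and which are free of singularities. For mKP-I, a torus of real solutions is regular exactly when no nonzero holomorphic differential has a prescribed sign pattern. We find the exact range of every regular solution, derive it from a vector Chen--Lee--Liu system of definite sign, and compute the least number of regular tori for every topological type of curve. The tools are a trace formula, convex duality and degeneration to nodal curves.
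\end{abstract}

\section{Introduction}

The mKP hierarchy is the gauge transform of the KP hierarchy by one of its eigenfunctions \cite{OR}. Its first nonlinear member has two real forms,
\begin{equation}\label{mkp}
4u_t=\varepsilon u_{xxx}-6u^2u_x+6u_xw+3w_y,\qquad w_x=u_y,
\end{equation}
called mKP-I for $\varepsilon=-1$ and mKP-II for $\varepsilon=1$ \cite{KD}.

Krichever \cite{Kr} constructed KP solutions from an arbitrary compact Riemann surface, and the gauge transformation turns them into mKP solutions. Hyperelliptic solutions of the mKP equation were also obtained by splitting it into $1+1$ dimensional systems \cite{GWC,CG}. Zhao and Fan \cite{ZF} treated the whole hierarchy through a constraint $u\propto qr$, where $(q,r)$ solves derivative nonlinear Schr\"odinger equations. Their solutions are complex valued and are derived under the assumption that certain divisors stay nonspecial. Reality is raised only in a closing remark, which proposes the reduction $q=\pm\bar r$.

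A theta function formula describes a wave only if it is real and has no poles. For KP this problem was solved by Dubrovin and Natanzon \cite{DN}: the curve must be an M-curve for KP-II and a dividing curve for KP-I, and one real torus in its Jacobian is regular. The mKP-I problem is different, because its tau function is complex valued. Recent work concerns degenerate solutions. Qiu and Wang \cite{QW} give sufficient conditions, sharp in some cases, for the regularity of mKP-I lumps. Han, Huang, Li and Zhang \cite{HHLZ} study the regularity of mKP-II solitons on an elliptic background. We know of no criterion for mKP-I on smooth curves of arbitrary genus.

In this paper we solve the reality and regularity problems for the whole hierarchy on every smooth curve. For mKP-I on a curve of genus $g$ with $s$ ovals, the results are as follows.
\begin{itemize}
\item The real solutions fill $2^{s-1}$ tori, each labelled by a sign pattern. A torus is regular if and only if no nonzero real holomorphic differential has its pattern.
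\item The range of a regular solution is the image of an explicit convex set under a linear form. Every regular solution comes from a vector Chen--Lee--Liu system of definite sign with at most $g$ components.
\item Unless the two marked points are hyperelliptic conjugates, the least number of regular tori is $(g^2+g+2)/2$ for $s=g+1$, is $g$ for $s=g$, is $1$ for $s=g-1$, and is $0$ otherwise.
\item In contrast with KP-I, regular solutions occur for every topological type with $s\ge1$, including the non-dividing ones. All real solutions arising from the scalar constraint of \cite{ZF} are regular.
\end{itemize}

Several ingredients are not ours. The complex formula of Section 2 is known. The use of a differential vanishing on a divisor and its conjugate goes back to Cherednik \cite{Ch}, and real tori are labelled by signs in \cite{Fay,Vi}. Sign relations among values of holomorphic differentials are used by Orevkov \cite{Or} for another purpose. It is known that vector Chen--Lee--Liu systems produce mKP solutions \cite{XZ}; we prove a converse with definite sign. Sharp amplitudes of hyperelliptic solutions of $1+1$ dimensional equations were found in \cite{BT,Wr}. Our regularity criterion for mKP-II is a direct analogue of \cite{DN} and is included for completeness.

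The paper is arranged as follows. Section 2 recalls the Baker--Akhiezer function and describes the poles of the solution. Section 3 gives the real tori, the trace formula and the reality conditions. Section 4 proves the regularity criterion, and Section 5 counts the regular tori.

\section{mKP Hierarchy, Baker--Akhiezer Function and Poles}

Let $\ut=(t_1,t_2,\ldots)$ be complex times, finitely many of them nonzero, and let $\partial=\partial/\partial t_1$. Analytic statements refer to the first $N$ times, for every large $N$. The mKP hierarchy is
\begin{equation}\label{lax}
L_{t_m}=[B_m,L],\qquad L=\partial+u+u_2\partial^{-1}+\cdots,\qquad B_m=(L^m)_{\ge1}.
\end{equation}
In particular $B_2=\partial^2+2u\partial$.

We call $\ut$ \emph{admissible} if $\bar{\ut}=\varepsilon\ut$. Thus the times are real for mKP-II and purely imaginary for mKP-I. Equation (\ref{mkp}) is obtained with $(t_1,t_2,t_3)=(x,y,t)$ and $(ix,iy,it)$, respectively. A meromorphic solution $u$ is \emph{real} if its values at admissible times are real. It is \emph{regular} if, in addition, it is locally bounded on the admissible times.

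\begin{hypothesis}\label{hyp}
$X$ is a compact Riemann surface of genus $g\ge1$ with canonical class $K$. The points $P,Q\in X$ are distinct, and $k^{-1}$ is a local coordinate vanishing at $P$. The divisor $D$ is effective of degree $g$, with $h^0(D-P)=h^0(D-Q)=0$.
\end{hypothesis}

The last condition only says that $\ut=0$ is not a pole. Let $A$ be the Abel map from $X$ to $J=\C^g/\Lambda=\Pic^0X$ with base point $P$. Define vectors $U_m$ by its expansion at $P$:
\begin{equation}\label{abel}
A=-\sum_{m\ge1}\frac{U_m}{m}k^{-m},\qquad U(\ut)=\sum_m t_mU_m .
\end{equation}
The $U_m$ span $\C^g$. Let $\theta$ be the Riemann theta function and $\Xi$ the vector of Riemann constants. For $\gamma\in X$ put
\[
\tau_\gamma(\ut)=\theta\bigl(A(\gamma)-A(D)-\Xi+U(\ut)\bigr),\qquad [D_{\ut}]=[D]-U(\ut).
\]
By Riemann's vanishing theorem,
\begin{equation}\label{van}
\tau_\gamma(\ut)=0\iff h^0(D_{\ut}-\gamma)>0 .
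\end{equation}
Let $\Phi_m=k^m+O(k^{-1})$ be the normalized Abelian integral of the second kind with its only pole at $P$. The Baker--Akhiezer function of KP is \cite{Kr}
\[
\psi(\gamma,\ut)=\exp\Bigl(\sum_m t_m\Phi_m(\gamma)\Bigr)\frac{\tau_\gamma(\ut)\,\tau_P(0)}{\tau_\gamma(0)\,\tau_P(\ut)} .
\]
On $X\setminus\{P\}$ it is meromorphic with divisor $D_{\ut}-D$. Near $P$ it equals $e^\xi(1+O(k^{-1}))$, where $\xi=\sum t_mk^m$. For a constant $c$ it satisfies
\begin{equation}\label{heat}
\psi_{t_2}=\partial^2\psi+(2\partial^2\ln\tau_P+c)\psi .
\end{equation}

\begin{lemma}\label{wave}
Let $\Psi=\psi/\psi(Q,\ut)$, and define $L$ by $L\Psi=k\Psi$. Then $\Psi_{t_m}=B_m\Psi$, so that $L$ solves (\ref{lax}), and
\begin{equation}\label{u}
u=\partial\ln\psi(Q,\ut)=\Phi_1(Q)+\partial\ln\frac{\tau_Q(\ut)}{\tau_P(\ut)} .
\end{equation}
\end{lemma}

\begin{proof}
The function $\Psi_{t_m}-B_m\Psi$ has poles at most at $D$ and is $e^\xi O(1)$ at $P$. It vanishes at $Q$, because $\Psi(Q)=1$ and $B_m$ has no term of order zero. Its quotient by $\Psi$ therefore lies in $H^0(D_{\ut}-Q)$, which is zero for general $\ut$. Next, $L\Psi=k\Psi$ gives
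\begin{equation}\label{logder}
\partial\Psi/\Psi=k-u+O(k^{-1}),
\end{equation}
and (\ref{u}) follows.
\end{proof}

From now on $u$ denotes the solution (\ref{u}). In (\ref{mkp}) one takes $w=\partial_{t_2}\ln\psi(Q,\ut)$. We first show that the zeros of $\tau_P$ and $\tau_Q$ never cancel.

\begin{lemma}\label{poles}
Let $u$ be real, and let $\tau_P\tau_Q$ vanish at an admissible time $\ut^0$. Then $u$ is unbounded above and below on the admissible times in every neighbourhood of $\ut^0$. Hence $u$ is regular if and only if $\tau_P\tau_Q$ has no admissible zero.
\end{lemma}

\begin{proof}
Give $t_m$ weight $m$. For every $e\in\C^g$, the terms of lowest weight in $\theta(e+U(\ut))$ form a nonzero multiple of a Schur polynomial $S_\lambda(\ut)$; see \cite{Na} and \cite[\S\S8--9]{SW}. Recall that $S_\lambda(t_1,0,0,\ldots)$ is a nonzero multiple of $t_1^{|\lambda|}$. So at the time $\ut^0+(\delta t_1,\delta^2t_2,0,\ldots)$ we have
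\[
\tau_P=\delta^{n}\bigl(p(t_1,t_2)+O(\delta)\bigr),\qquad
\tau_Q=\delta^{\tilde n}\bigl(\tilde p(t_1,t_2)+O(\delta)\bigr).
\]
Here $p$ and $\tilde p$ are weighted homogeneous polynomials containing $t_1^n$ and $t_1^{\tilde n}$, and $n+\tilde n>0$.

Put $\phi=\tilde p/p$ and let $\delta\to0^+$. Where $p\tilde p\neq0$, we get $\delta u\to u^0=\partial\ln\phi$, and (\ref{heat}) at $\gamma=Q$ becomes
\[
\phi_{t_2}=\partial^2\phi+2(\partial^2\ln p)\phi .
\]
Suppose $u^0\equiv0$. Restricting to $t_2=0$ gives $n=\tilde n$. Then $\phi$ has weight zero and does not depend on $t_1$, so it is constant. Hence $\partial^2\ln p=0$ and $n=\tilde n=0$, a contradiction.

Thus $u^0\not\equiv0$. It is real at admissible points, and odd in $t_1$ by weighted homogeneity. So it takes both signs, which proves the lemma.
\end{proof}

\section{Real Tori, Trace Formula and Reality Conditions}

Suppose first that $X$ has an antiholomorphic involution $\sigma$ with
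\begin{equation}\label{inv}
\sigma P=P,\qquad \sigma Q=Q,\qquad k\circ\sigma=\bar k .
\end{equation}
For a function or differential $F$, put $F^\sigma=\overline{\sigma^*F}$, and call $F$ real if $F^\sigma=F$. The fixed set $X(\R)$ consists of $s$ ovals, $1\le s\le g+1$. Let $X_0$ be the oval containing $P$. The curve is \emph{dividing} if $X\setminus X(\R)$ is disconnected, and an \emph{M-curve} if $s=g+1$.

By (\ref{abel}), $\sigma$ acts on $J$ by $U(\ut)\mapsto U(\bar{\ut})$. So the imaginary times sweep out the real $g$-dimensional torus $T=(1-\sigma)J$. Put
\[
\mathcal T=\{[E]\in\Pic^gX:\ E+\sigma E\sim K+P+Q\}.
\]

Assume for the moment that $Q\in X_0$. A \emph{sign type} $o$ is an orientation of $X(\R)\setminus\{P,Q\}$ in which both arcs of $X_0$ run from $Q$ to $P$. The other ovals are oriented arbitrarily, so there are $2^{s-1}$ sign types. A real meromorphic differential is \emph{$o$-positive} if it is nonnegative in this orientation away from its poles. If it is nonzero, its order is then odd at $P$ and $Q$ and even at all other real points.

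We use two theorems of Witt \cite{Wi}. First, a real meromorphic function that is nonnegative on $X(\R)$ equals $hh^\sigma$ for some meromorphic $h$. Second, if $X(\R)$ is cut into finitely many arcs and ovals and each is given a sign, then some nonzero real function has these signs away from its zeros and poles.

\begin{lemma}\label{tori}
The set $\mathcal T$ is nonempty if and only if $Q\in X_0$. In that case it is the disjoint union of $2^{s-1}$ cosets $\mathcal T_o$ of $T$, one for each sign type. We have $[E]\in\mathcal T_o$ if and only if some $o$-positive differential has divisor $E+\sigma E-P-Q$.
\end{lemma}

\begin{proof}
Let $[E]\in\mathcal T$. A differential $\Omega$ with divisor $E+\sigma E-P-Q$ satisfies $\Omega^\sigma=c\Omega$ with $|c|=1$, so it can be taken real. It changes sign exactly at $P$ and $Q$. The number of sign changes on an oval is even, so $Q\in X_0$. After a choice of sign, $\Omega$ is $o$-positive for exactly one $o$.

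Replacing $E$ by $E+(h)+G-\sigma G$ multiplies $\Omega$ by $hh^\sigma\ge0$. So $o$ depends only on the coset of $[E]$.

If $E_1$ and $E_2$ give the same $o$, then $\Omega_1/\Omega_2=hh^\sigma$ by Witt's first theorem. The divisor $F=E_1-E_2-(h)$ satisfies $\sigma F=-F$, so $F=G-\sigma G$ for some $G$. Adding a multiple of $P$ to $G$ makes its degree zero. Hence $[E_1-E_2]\in T$.

Finally, let $Q\in X_0$ and let $o$ be given. By Witt's second theorem, some multiple $\Omega\neq0$ of a fixed real differential is $o$-positive. The divisor $(\Omega)+P+Q$ is invariant and even at every real point. So it equals $E+\sigma E$ with $\deg E=g$.
\end{proof}

Each $\mathcal T_o$ is maximally totally real, so it lies in no divisor of $\Pic^gX$. In particular, it contains classes satisfying Hypothesis \ref{hyp}.

Let $V$ be the space of real differentials with at most simple poles at $P,Q$ and no other poles. It has dimension $g+1$. Define real linear forms $r,a$ on $V$ by the expansion at $P$,
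\[
\Omega=\bigl(r(\Omega)+a(\Omega)k^{-1}+O(k^{-2})\bigr)\frac{dk}{k}.
\]
Then $r(\Omega)$ is the residue at $Q$. Let $\mathcal C_o\subset V$ be the convex cone of $o$-positive elements; on it $r\ge0$. Put
\[
\mathcal B_o=\mathcal C_o\cap\{r=1\},\qquad \mathcal H_o=\mathcal C_o\cap\{r=0\}.
\]
Thus $\mathcal H_o$ is the cone of $o$-positive \emph{holomorphic} differentials.

\begin{lemma}\label{trace}
Let $[D]\in\mathcal T_o$, and let $\ut$ be imaginary with $\tau_P\tau_Q(\ut)\neq0$. Let $\Omega_0\in\mathcal B_o$ be the differential with divisor $D+\sigma D-P-Q$. Then $\Omega_{\ut}=\Psi\Psi^\sigma\Omega_0$ belongs to $\mathcal B_o$ and has divisor $D_{\ut}+\sigma D_{\ut}-P-Q$. Moreover, the trace formula
\begin{equation}\label{tr}
u(\ut)=a(\Omega_{\ut})
\end{equation}
holds.
\end{lemma}

\begin{proof}
Since $\ut$ is imaginary, the essential singularities of $\Psi$ and $\Psi^\sigma$ cancel. So $\Omega_{\ut}$ is meromorphic with the stated divisor. It is $o$-positive because $\Psi\Psi^\sigma=|\Psi|^2$ on $X(\R)$. Its residue at $Q$ is $1$ because $\Psi(Q)=1$.

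As $\partial\Psi$ vanishes at $Q$, the differential $(\partial\Psi)\Psi^\sigma\Omega_0$ has its only pole at $P$. Its residue there must be zero. By (\ref{logder}) this differential equals
\[
\bigl(k-u+O(k^{-1})\bigr)\bigl(1+a(\Omega_{\ut})k^{-1}+O(k^{-2})\bigr)\frac{dk}{k},
\]
which gives (\ref{tr}).
\end{proof}

Comparing residues at $P$ also gives $|\psi(Q,\ut)|=1$, so $w$ is real as well. We now drop the assumption that $\sigma$ exists.

\begin{theorem}\label{real}
Assume Hypothesis \ref{hyp}. The solution $u$ is real if and only if $X$ has an antiholomorphic involution $\sigma$ satisfying (\ref{inv}) and
\[
D+\sigma D\sim K+P+Q\quad\text{for mKP-I},\qquad \sigma D\sim D\quad\text{for mKP-II}.
\]
\end{theorem}

\begin{proof}
For mKP-I, sufficiency follows from Lemmas \ref{tori} and \ref{trace}. For mKP-II we have $\sigma D=D$, since $D$ is nonspecial. Uniqueness of $\psi$ then gives $\psi^\sigma=\psi$ at real times, so $u$ is real.

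Conversely, let $u$ be real. By analytic continuation,
\begin{equation}\label{sym}
u(\ut)=\overline{u(\varepsilon\bar{\ut})}.
\end{equation}
Let $W\subset\Pic^{g-1}X$ be the theta divisor, consisting of the effective classes. It is irreducible, satisfies $W=K-W$, and is preserved by no nonzero translation. By (\ref{van}), the zero set of $\tau_\gamma$ is
\[
\Theta_\gamma=\{\ut:\ [D-\gamma]-U(\ut)\in W\}.
\]
Hence $\Theta_P$ and $\Theta_Q$ have no common component.

At a general point $[E]\in W$, the tangent hyperplane is given by the holomorphic differential vanishing on $E$. This differential does not vanish at $P$, so $U_1$ is transversal to $W$ there. Thus the polar set of $u$ is $\Theta_P\cup\Theta_Q$, with residue in $t_1$ equal to $-1$ along $\Theta_P$ and $+1$ along $\Theta_Q$. The operation in (\ref{sym}) multiplies these residues by $\varepsilon$. So the map $\ut\mapsto\varepsilon\bar{\ut}$ preserves $\Theta_P$ and $\Theta_Q$ if $\varepsilon=1$, and exchanges them if $\varepsilon=-1$.

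Both sets have the same group of translations, $U^{-1}(\Lambda)$. This group is therefore invariant under conjugation. So $U(\ut)\mapsto U(\bar{\ut})$ defines an antiholomorphic involution $\rho$ of $J$, whose antilinear lift fixes every $U_m$. By (\ref{abel}), $\rho$ maps the germ of $A(X)$ at $0$ to itself and conjugates $k$. Since $A(X)$ is irreducible, $\rho$ preserves it. Thus $\sigma=A^{-1}\rho A$ is an antiholomorphic involution with $\sigma P=P$ and $k\circ\sigma=\bar k$, and it induces $\rho$ on divisor classes.

The image of $\Theta_\gamma$ under $\ut\mapsto\varepsilon\bar{\ut}$ is $\{\ut: [\sigma D-\sigma\gamma]-\varepsilon U(\ut)\in W\}$. For $\varepsilon=1$ we conclude that
\[
\sigma D-P\sim D-P,\qquad \sigma D-\sigma Q\sim D-Q .
\]
For $\varepsilon=-1$, using $W=K-W$, we conclude that
\[
K-\sigma D+P\sim D-Q,\qquad K-\sigma D+\sigma Q\sim D-P .
\]
In both cases we obtain the stated condition on $D$, together with $\sigma Q\sim Q$. Since $g\ge1$, this means $\sigma Q=Q$.
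\end{proof}

\section{Regular Algebro-Geometric Solutions}

The following theorem is our main result.

\begin{theorem}\label{main}
Let $u$ be a real solution (\ref{u}) of the mKP-I hierarchy, with $[D]\in\mathcal T_o$. The following are equivalent.
\begin{itemize}
\item[(a)] $u$ is regular.
\item[(b)] $u$ is bounded above or bounded below on the imaginary times.
\item[(c)] $\mathcal H_o=\{0\}$; that is, no nonzero holomorphic differential is $o$-positive.
\item[(d)] On the imaginary times $u=\beta-\|q\|^2$ or $u=\beta+\|q\|^2$, where $\beta\in\R$ and $q=(q_1,\ldots,q_n)$, $n\le g$, solves $q_{t_m}=B_mq$ for all $m$.
\end{itemize}
If they hold, $u$ is real analytic and quasi-periodic, and its range is exactly $[u_-,u_+]$, where
\begin{equation}\label{amp}
u_-=\min_{\mathcal B_o}a,\qquad u_+=\max_{\mathcal B_o}a .
\end{equation}
Both representations in (d) then exist: $u=u_+-\|q^+\|^2=u_-+\|q^-\|^2$.
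\end{theorem}

\begin{proof}
Suppose $\tau_P(\ut)=0$ at an imaginary time. By (\ref{van}), $D_{\ut}\sim E$ with $E\ge P$. The $o$-positive differential with divisor $E+\sigma E-P-Q$ lies in $V$ and has no pole at $P$. So it is a nonzero element of $\mathcal H_o$. The same argument applies to a zero of $\tau_Q$.

Conversely, let $0\neq\omega\in\mathcal H_o$. Then $(\omega)+P+Q=E+\sigma E$ with $E\ge P$. By Lemma \ref{tori}, $E\sim D_{\ut}$ for some imaginary $\ut$, and so $\tau_P(\ut)=0$.

Lemma \ref{poles} now gives (a)$\Leftrightarrow$(c) and (b)$\Rightarrow$(a). The implication (d)$\Rightarrow$(b) is clear. It remains to derive (d) and the last assertions from (c).

Assume (c). Then $\tau_P\tau_Q$ has no imaginary zero, so $u$ is an analytic function on the compact connected torus $\mathcal T_o$. Let $\Omega\in\mathcal B_o$, and write $(\Omega)+P+Q=E+\sigma E$ with $E$ effective. By Lemma \ref{tori}, $E\sim D_{\ut}$ for some imaginary $\ut$. Since $h^0(D_{\ut}-P)=0$, we have $h^0(D_{\ut})=1$. Hence $E=D_{\ut}$ and $\Omega=\Omega_{\ut}$. So the $\Omega_{\ut}$ fill $\mathcal B_o$, and (\ref{tr}) proves (\ref{amp}).

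For each real point $R\neq P,Q$, there is an imaginary $\ut$ with $\tau_R(\ut)\neq0$, and then $\Omega_{\ut}$ does not vanish at $R$. By compactness, a finite sum $\Omega_*$ of such differentials has no zero on $X(\R)$. Define linear forms on $V$ by
\[
e_R(\Omega)=(\Omega/\Omega_*)(R),\qquad R\in X(\R).
\]
The cone $\mathcal C_o$ is the set where all $e_R$ are nonnegative. The $e_R$ form a compact set with $e_R(\Omega_*)=1$, so they generate a closed convex cone. By the separation theorem, this cone contains every linear form that is nonnegative on $\mathcal C_o$.

By (c) and (\ref{amp}), $u_+r-a$ is such a form. Carath\'eodory's theorem gives
\begin{equation}\label{dual}
u_+r-a=\sum_{j=1}^nc_je_{R_j},\qquad c_j>0,
\end{equation}
with linearly independent $e_{R_j}$. All of them vanish at a maximizer of $a$ on $\mathcal B_o$. Hence $n\le\dim V-1=g$. Also $R_j\neq P,Q$, because $e_P$ and $e_Q$ are positive multiples of $r$.

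Let $z$ be a real local coordinate vanishing at $R_j$, and let $\nu$ be the multiplicity of $R_j$ in $D$. Put $\Psi_j=(z^\nu\Psi)(R_j)$. By Lemma \ref{wave}, $\Psi_j$ solves the linear equations in (d). By Lemma \ref{trace}, $e_{R_j}(\Omega_{\ut})=d_j|\Psi_j|^2$ with a constant $d_j>0$. Evaluating (\ref{dual}) at $\Omega_{\ut}$ gives $u=u_+-\|q^+\|^2$, where $q_j^+=\sqrt{c_jd_j}\,\Psi_j$. The form $a-u_-r$ gives $q^-$ in the same way.
\end{proof}

With $(t_1,t_2)=(ix,iy)$, the equation for $m=2$ in (d) is the vector Chen--Lee--Liu system
\[
iq_y=q_{xx}+2i\bigl(\beta\mp\|q\|^2\bigr)q_x .
\]
For almost every position of $P$, the criterion can be read off from the dependence on $x$ alone.

\begin{corollary}\label{line}
For each real curve $(X,\sigma)$ there is a countable set $\mathcal E\subset X(\R)$ with the following property. If $P\notin\mathcal E$, every real mKP-I solution (\ref{u}) has the same supremum and infimum on each line parallel to the $x$-axis as on all imaginary times. In particular, the resulting solution of (\ref{mkp}), or of any one higher equation, is bounded if and only if $\mathcal H_o=\{0\}$.
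\end{corollary}

\begin{proof}
The line $i\R U_1$ is dense in $T$ unless a nontrivial character of $T$ is constant on it. The differential of such a character is a nonzero linear form on the Lie algebra of $T$, and so corresponds to a nonzero holomorphic differential on $X$. By (\ref{abel}), it annihilates $U_1$ only if that differential vanishes at $P$. There are countably many characters, and each excludes finitely many points.

For all other $P$, every such line meets every nonempty open subset of $\mathcal T_o$. The function $u$ is continuous where $\tau_P\tau_Q\neq0$, so the claim follows from Theorem \ref{main}.
\end{proof}

For mKP-II the answer depends only on the topology of the data.

\begin{proposition}\label{two}
A real solution (\ref{u}) of the mKP-II hierarchy is regular if and only if $X$ is an M-curve, $Q\in X_0$, and $D$ has one point on each of the other ovals.
\end{proposition}

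\begin{proof}
At real times $[D_{\ut}]$ fills a connected component of the real classes of degree $g$. In each degree, the components are distinguished by the parities of the degrees on the ovals \cite{GH}.

Suppose a real divisor of degree $g-1$ is odd on $m$ ovals. Then $m\equiv g-1\pmod 2$ and $m\le g+1$. Its component contains an effective class exactly when $m\le g-1$. By (\ref{van}) and Lemma \ref{poles}, $u$ is therefore regular exactly when both $D-P$ and $D-Q$ are odd on $g+1$ ovals. This is the stated condition.
\end{proof}

\section{Number of Regular Tori}

We return to mKP-I, with $Q\in X_0$. Let $\mathcal N=\mathcal N(X,\sigma,P,Q)$ be the number of regular tori, that is, of sign types with $\mathcal H_o=\{0\}$. The other sign types are called singular. Every element of $\mathcal H_o$ vanishes at $P$ and $Q$, so all tori are regular when $g=1$.

Let $g\ge2$. Call the pair $(P,Q)$ \emph{exceptional} if $X$ is hyperelliptic and its sheet exchange $*$ maps $P$ to $Q$. For all other pairs, the real holomorphic differentials vanishing at $P$ and $Q$ form a space of dimension $g-2$. The \emph{topological type} of $X$ records $g$, $s$, and whether $X$ is dividing. Dividing curves have $s\equiv g+1\pmod2$, and non-dividing curves have $s\le g$.

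\begin{theorem}\label{count}
Let $g\ge2$ and $s\ge1$.
\begin{itemize}
\item[(i)] On a hyperelliptic curve, $\mathcal N=\binom sg$ if $(P,Q)$ is exceptional, and $\mathcal N=2^{s-1}$ otherwise.
\item[(ii)] On any curve, if $(P,Q)$ is not exceptional, then
\begin{equation}\label{bound}
\mathcal N\ \ge\ \sum_{j\ge g-2}\binom{s-1}{j}=
\begin{cases}
(g^2+g+2)/2,& s=g+1,\\
g,& s=g,\\
1,& s=g-1,\\
0,& s\le g-2.
\end{cases}
\end{equation}
\item[(iii)] In every topological type, equality holds in (\ref{bound}) for some curve and some non-exceptional pair.
\item[(iv)] In every topological type, $\mathcal N\ge1$ for some curve and some pair.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Let $0\neq\omega\in\mathcal H_o$. The map $*$ commutes with $\sigma$ and preserves the divisor of $\omega$, which is even at the branch points. So $P^*$ is a real zero of odd order different from $P$, and hence $P^*=Q$. Thus all tori are regular for a non-exceptional pair.

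For an exceptional pair, write $X$ as $v^2=\mathcal R(z)$, with $\mathcal R$ real and monic of degree $2g+2$, and with $P,Q$ over $z=\infty$. The real holomorphic differentials vanishing at $P,Q$ are $p(z)\,dz/v$, with $p$ real and $\deg p\le g-2$. Their order at $P$ and $Q$ is odd exactly when $\deg p\equiv g\pmod2$.

If $\mathcal R$ has no real zero, then $Q\in X_0$ forces $s=1$ and $g$ even. Taking $p=\pm1$ shows that $\mathcal N=0$.

Otherwise there are $s$ gaps on which $\mathcal R<0$. A sign type amounts to a choice of the set $I$ of gaps across which $p$ must change sign, with $|I|\equiv g\pmod 2$. A nonzero $p$ exists exactly when $|I|\le g-2$. Since $s\le g+1$, the regular types are those with $|I|=g$.

\medskip
(ii) The case $g=2$ is covered by (i), so let $g\ge3$. For each singular type $o$ choose $0\neq\omega_o\in\mathcal H_o$. On each oval choose a point where none of these differentials vanishes. Evaluation at these points gives $s$ linear forms on a space of dimension $g-2$. The differentials $\pm\omega_o$ have pairwise different sign vectors, so they lie in different chambers.

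By Schl\"afli's formula \cite{Co}, $s$ hyperplanes through the origin of $\R^{g-2}$ cut out at most
\[
2\sum_{j<g-2}\binom{s-1}{j}
\]
chambers, with equality in general position. So at most half this number of the $2^{s-1}$ types are singular, which is (\ref{bound}).

\medskip
(iii) Again let $g\ge3$. We start from the Riemann sphere with $\sigma z=1/\bar z$ and real circle $z=e^{i\vartheta}$, and create nodes of two kinds.
\begin{itemize}
\item We identify $m$ points $b_j$ of the unit disc with their mirror images $\sigma b_j$. This gives $m$ isolated real nodes.
\item We identify $n$ pairs of points $\beta_l,\beta_l'$ of the disc, and likewise their mirror images. This gives $2n$ non-real nodes.
\end{itemize}
The resulting curve $Y$ has arithmetic genus $g=m+2n$. Its regular differentials have simple poles with opposite residues at identified points. On the circle the real ones are $F(\vartheta)\,d\vartheta$, where
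\begin{equation}\label{dens}
F=\sum_{j=1}^m c_j+2\re\sum_{p\ge1}\Bigl(\sum_{j=1}^m c_jb_j^{\,p}+\sum_{l=1}^n\lambda_l\bigl(\beta_l^{\,p}-\beta_l'^{\,p}\bigr)\Bigr)e^{-ip\vartheta}.
\end{equation}
Here $c_j\in\R$ and $\lambda_l\in\C$, and the residue at $b_j$ is $-ic_j$.

We use the standard real smoothing of $Y$, in which each node is replaced by $z_1z_2=\delta$. The regular differentials form a vector bundle over the space of smoothing parameters \cite{Se,ACG}. At an isolated real node, $\sigma(z_1,z_2)=(\bar z_2,\bar z_1)$. For $\delta>0$ a new oval appears, on which a differential near the given one is close to $c_j\,d\arg z_1$. For $\delta<0$ no oval appears, and the neck joins the two discs. So the smoothing is dividing exactly when all isolated real nodes become ovals.

Suppose that evaluation at two points $P,Q$ of the circle has rank two on the differentials of $Y$. This stays true on nearby smoothings. So the pair is not exceptional there, and the differentials vanishing at $P,Q$ form a subbundle. Consequently, if $F$ has simple zeros at $P,Q$ and no other zeros, it gives a singular sign type on all nearby smoothings. That type is specified by the signs of the $c_j$ at the new ovals, provided these $c_j$ are nonzero.

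We now multiply all the points $b_j,\beta_l,\beta'_l$ by a small $\kappa>0$ and consider two cases.

\smallskip
\emph{Case 1: M-curves and non-dividing curves.} Take $m=g$, $n=0$, $Q=1$ and $P=-1$. Choose the $b_j$ with distinct real parts and with no three collinear. Write $\sum c_jb_j=\ell_1+i\ell_2$. Then
\[
F=\sum c_j+2\kappa(\ell_1\cos\vartheta+\ell_2\sin\vartheta)+O(\kappa^2).
\]
The conditions $F(0)=F(\pi)=0$ are independent, and give $\sum c_j=O(\kappa^2)$ and $\ell_1=O(\kappa)$. As $\kappa\to0$, their solution space tends to
\[
V_0=\Bigl\{c\in\R^g:\ \sum c_j=\ell_1=0\Bigr\},
\]
and on it $F/(2\kappa)$ tends in $C^1$ to $\ell_2\sin\vartheta$.

Any $g-2$ of the forms $\ell_2,c_1,\ldots,c_g$ are independent on $V_0$. Indeed, a common nonzero zero would be an affine relation among two of the $\re b_j$, or among three of the $b_j$. Hence $\ell_2,c_1,\ldots,c_{s-1}$ cut out exactly $\sum_{j<g-2}\binom{s-1}{j}$ chambers with $\ell_2>0$.

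Fix $\kappa$ small. Smooth the first $s-1$ nodes into ovals and the others into necks. Each of these chambers gives a different singular type, so equality holds in (\ref{bound}).

\smallskip
\emph{Case 2: dividing curves with $s=g+1-2n$, $n\ge1$.} Take $m=s-1$, and smooth all isolated real nodes into ovals. Choose the pairs so that the matrix $(\beta_l^{\,p}-\beta_l'^{\,p})_{1\le l,p\le n}$ is invertible. By Vandermonde's determinant, this holds if the $\beta_l$ are distinct and each $\beta_l'$ is close to $\beta_l$. In place of the $\lambda_l$, use the coordinates
\[
\mu_p=2\kappa^p\sum_l\lambda_l\bigl(\beta_l^{\,p}-\beta_l'^{\,p}\bigr),\qquad 1\le p\le n .
\]
For fixed $c$ and $\mu$, the function (\ref{dens}) tends in $C^1$, as $\kappa\to0$, to
\[
F_0=\sum c_j+\re\sum_{p=1}^n\mu_pe^{-ip\vartheta}.
\]

If $n\ge2$, take $Q=1$ and $P=-1$. Give the $c_j$ arbitrary signs, and make them so small that $c=\sum c_j$ satisfies $|c|<1/2$. Choose $\mu$ so that
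\[
F_0=c+\sin\vartheta-c\cos2\vartheta=\sin\vartheta\,(1+2c\sin\vartheta).
\]
If $n=1$, take $Q=e^{-i\pi/6}$, $P=e^{7i\pi/6}$ and $F_0=\frac12+\sin\vartheta$. Here $m=g-2\ge1$, and $\sum c_j=\frac12$ can be arranged for every sign vector except $(-,\ldots,-)$.

In both situations $F_0$ has simple zeros at $P,Q$ and no others. Evaluation at $P,Q$ has rank two on the space of all functions $F_0$. So for small $\kappa$, a small correction of $(c,\mu)$ makes $F$ vanish exactly at $P,Q$. After smoothing, $\mathcal N=0$ if $n\ge2$ and $\mathcal N\le1$ if $n=1$. This is equality in (\ref{bound}).

\medskip
(iv) Every non-dividing type contains a hyperelliptic curve, namely one whose polynomial $\mathcal R$ has $2s\le2g$ real zeros. There (i) applies.

Now let $X$ be dividing, and let $Q$ tend to $P$ from one side. Let $o$ agree, outside the short arc between them, with the boundary orientation of one half of $X$. If $\mathcal H_o\neq\{0\}$ along a sequence of such $Q$, a normalized limit would be a nonzero holomorphic differential that is nonnegative on the boundary of that half. This contradicts Cauchy's theorem. So $\mathcal T_o$ is regular for $Q$ near $P$.
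\end{proof}

\begin{remark}\rm
(i) Let $k$ be a real function of degree two with poles $P$ and $P^*\neq Q$. The residue theorem for $k\Omega_{\ut}$, together with (\ref{tr}), gives $u=k(Q)\pm|q|^2$ with a scalar $q$. For $k(Q)=0$ this is, up to scaling, the constraint $u\propto qr$ of \cite{ZF} with $r=\pm\bar q$. By Theorem \ref{count}(i), all these solutions are regular. No assumption that the divisors stay nonspecial is needed for them.

(ii) On a smooth plane quartic at most one torus is singular. One is singular exactly when the line $PQ$ cuts out a divisor of the form $P+Q+R+\sigma R$.

(iii) For a non-exceptional pair, the zeros of $\tau_P$ on $\mathcal T_o$ come from finitely many divisors for each ray of $\mathcal H_o$. They therefore have codimension at least three. So almost every solution on a singular torus is smooth on the whole plane $t=0$, and smoothness of the initial datum does not decide regularity.

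(iv) We have treated only smooth spectral curves. For a single equation of the hierarchy and $P\in\mathcal E$, the condition $\mathcal H_o=\{0\}$ is still sufficient for regularity, but we do not claim that it is necessary.
\end{remark}

\end{document}
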